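# Alternating Good-for-MDP Automata Are Doubly Exponentially Succinct

Claude

*Autonomous unpublished manuscript*

**Abstract.** Good-for-MDP (GFM) automata can replace deterministic automata in the analysis of Markov decision processes and in reinforcement learning. Hahn, Perez, Schewe, Somenzi, Trivedi, and Wojtczak extended them to alternating automata, and showed that alternating GFM Büchi automata can be exponentially smaller than nondeterministic Büchi and Rabin automata. How much does alternation save over the automata that could actually take its place, namely nondeterministic automata that are themselves GFM? For good-for-games automata, the corresponding saving is only singly exponential. We show that for GFM automata it is doubly exponential: removing alternation from $N$ states while retaining the GFM property costs $2^{2^{\Theta(N)}}$ states. The lower bound holds over two letters and for every Muller acceptance condition. We also show that the cost of a translation to unrestricted nondeterministic Büchi automata is $\Theta(3^N)$.

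## 1 Introduction

An $\omega$-regular objective for a Markov decision process (MDP) is usually handled by forming the product of the MDP with an automaton. The choices of the automaton must then be made without knowing the future. An automaton is *good-for-MDPs* (GFM) [6] if this never changes the optimal satisfaction probability.

Hahn et al. [7] extended this notion to alternating automata. They translate a deterministic Streett automaton with $n$ states and $k$ pairs into an alternating GFM Büchi automaton with $(k+2)n$ states. By lower bounds of Safra and Vardi [13], such automata can therefore be exponentially more succinct than nondeterministic Büchi and Rabin automata.

Against unrestricted nondeterministic automata, a single exponential is all one can get: the breakpoint construction [11] removes alternation with $3^N$ states. Its output, however, need not be usable in a product with an MDP. To measure what alternation contributes, one should compare it with nondeterministic *GFM* automata.

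Schewe and Tang [14] showed that making a nondeterministic automaton GFM can cost another exponential, but gaps witnessed by different languages need not compose. The theory of good-for-games (GFG) automata [8] suggests that they do not. There, the breakpoint construction preserves the GFG property [4]. Moreover, although alternation [2] and nondeterminism [9] each save an exponential, alternating GFG parity automata can be determinised at a singly exponential cost [2].

The situation for MDPs turns out to be different: **alternating GFM Büchi automata can be doubly exponentially more succinct than nondeterministic GFM automata**. We give automata with at most $91n+25$ states over two letters for which every equivalent nondeterministic GFM automaton has at least $2^{2^{n-4}}$ states, whatever its Muller acceptance condition (Theorem 2). This includes deterministic automata, and it matches the upper bound up to the constant in the top exponent.

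We also sharpen the comparison made in [7]. Boker, Kupferman, and Rosenberg [3] showed that the breakpoint construction is optimal for general alternating Büchi automata. We show that **it remains optimal, up to a constant factor, on GFM automata** (Theorem 1). For Rabin and Muller automata, we determine the cost up to a factor of $O(\sqrt N)$.

The idea behind the second exponential is that alternation can exploit unpredictability. In our language, a part of every rejected word is eventually determined by its past. If a Markov chain makes this part predictable, the acceptance player can use the prediction to resolve his choices. If it does not, he can ask the rejection player for predictions and wait for her mistakes. A nondeterministic automaton has no such second option.

## 2 Preliminaries

### 2.1 Markov Decision Processes

All MDPs are finite, have an initial state, and have states labelled by letters. A Markov chain is an MDP with one action per state. An *end-component* is a strongly connected set of state-action pairs such that every possible successor of one of its pairs occurs in one of its pairs. We use three standard facts [1, Chapter 10].

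- A Markov chain almost surely enters a bottom strongly connected component (BSCC) and traverses every finite path of that BSCC infinitely often.
- Under any strategy, the state-action pairs taken infinitely often almost surely form an end-component.
- For an $\omega$-regular language $L$, some pure finite-memory strategy maximises the probability of producing a word in $L$.

We denote this maximal probability in an MDP $\mathcal M$ by $\mathsf{PSem}(\mathcal M,L)$.

### 2.2 Omega-Automata

An automaton has a finite set $Q$ of states, an initial state, and a transition function $\delta\colon Q\times\Sigma\to2^Q$. In a *nondeterministic Muller automaton*, acceptance of a run is an arbitrary function of the set of transitions that it takes infinitely often. This covers Büchi, parity, Rabin, and Streett conditions, on states or on transitions, with any number of pairs. We abbreviate nondeterministic Büchi automaton to NBA.

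As in [7], the states of an *alternating Büchi automaton* are partitioned into nondeterministic and universal states. On a given word, the *acceptance player* (he) picks the successors of nondeterministic states, and the *rejection player* (she) picks those of universal states. The word belongs to $\mathcal L(\mathcal A)$ if he can force infinitely many visits to final states.

### 2.3 Good-for-MDPs Automata

In position $(s,q)$ of the product game $\mathcal M\times\mathcal A$, the acceptance player picks an action of $\mathcal M$, and the owner of $q$ picks a successor $q'$ for the label of $s$. Then the next state $s'$ is sampled, and the game continues from $(s',q')$. The acceptance player wins if the resulting run is infinite and accepting. The automaton is *GFM* if, for every $\mathcal M$, the value of this game is $\mathsf{PSem}(\mathcal M,\mathcal L(\mathcal A))$. Deterministic automata are GFM.

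Our upper bounds come from three known translations.

- **(T1)** An alternating Büchi automaton with $N$ states has an equivalent NBA with at most $3^N$ states [11].
- **(T2)** An NBA with $K$ states has an equivalent deterministic Rabin automaton with $2^{O(K\log K)}$ states and $O(K)$ pairs [12].
- **(T3)** A deterministic Rabin automaton with $K$ states and $k$ pairs has an equivalent GFM NBA with $(k+1)K+1$ states [7, Section 3].

## 3 Two Families of Alternating GFM Automata

### 3.1 Construction for Shuffled Requests

The first family applies the challenge mechanism of [7] to tokens that are permuted by the input, as in the languages of Kuperberg and Skrzypczak [9].

Let $n\ge2$, and place one token on each of the positions $1,\dots,n$. Tokens are named by their initial positions. There are four letters. The letter $c$ shifts the tokens cyclically, and $t$ swaps the tokens on positions 1 and 2. The letters $r$ and $g$ move nothing; they respectively *request* and *grant* the token on position 1. Let $L_n$ be the $\omega$-regular language of words in which every token that is requested infinitely often is granted infinitely often. We write $u(x)$ for the position to which a finite word $u$ moves the token on position $x$.

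**Definition 1.** The automaton $\mathcal A_n$ has the nondeterministic initial state $\mathsf{wait}$ and the universal states $\mathsf{free},\mathsf{new},1,\dots,n$. The final states are $\mathsf{free}$ and $\mathsf{new}$. On a letter $e$:

- $\mathsf{wait}$ has the successors $\mathsf{wait}$ and $\mathsf{free}$, and $\mathsf{free}$ has the successor $\mathsf{free}$;
- a position $x$ has the successor $e(x)$, except that position 1 has the successor $\mathsf{free}$ if $e=g$;
- $\mathsf{new}$ has the same successors as position 1;
- if $e=r$, every universal state has the additional successor $\mathsf{new}$.

Thus, once the acceptance player leaves $\mathsf{wait}$, the rejection player may start to *follow* a token whenever it is requested. She follows it until it is granted or she starts afresh.

### 3.2 Construction for a Hidden Register

In the second family, the input is a program that acts on a register whose initial content is not given.

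Let $n\ge1$. A *register value* $x=(a,y)\in\{0,1\}^{4n}$ consists of an *address* $a$ (bits $1,\dots,n$) and *data* $y$ (bits $n+1,\dots,4n$). We write $y=y'y''$ with $|y'|=n$. There are eight *instructions*, each of which permutes the register values:

- one rotates the address bits cyclically, and one flips the first address bit;
- one rotates the data bits cyclically, and one flips the first data bit;
- $\mathsf{exch}$ flips the first data bit if all other data bits are 0;
- $\mathsf{test}$ maps $(a,y'y'')$ to $(y',ay'')$;
- $\mathsf{probe}$ and $\mathsf{nop}$ change nothing.

We give the instructions the eight codes of three bits. A binary word is read in blocks of four bits: the first three name an instruction, and the fourth is ignored. We identify the word with its instruction sequence $w_0w_1\cdots$.

A *trajectory* is a sequence of register values with $x_{k+1}=w_k(x_k)$. It is determined by any one of its entries, so a word has $2^{4n}$ trajectories. A trajectory with $x_k=(a,y)$ is *illegal at step $k$* if
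$$w_k=\mathsf{test}\text{ and }a\ne0,\qquad\text{or}\qquad w_k=\mathsf{probe},\ a=0,\text{ and }y\neq0 .$$
Otherwise it is *legal* at step $k$.

Instructions other than $\mathsf{test}$ change the address by a bijection that does not depend on the data. Hence, if $l\ge k$ is the first step with $w_l=\mathsf{test}$, there is a unique address $\alpha_k$ such that a trajectory has address $\alpha_k$ at step $k$ if and only if it has address 0 at step $l$. We call $\alpha_k$ the *expected address*; it is undefined if there is no such $l$. Step $k$ is a *hit* if $w_k=\mathsf{probe}$ and $\alpha_k=0$.

**Definition 2.** A word is *bad* if it has infinitely many hits and has a trajectory that is legal at all but finitely many steps. The language $L'_n\subseteq\{0,1\}^\omega$ consists of the words that are not bad.

Equivalently, a word is bad if it has infinitely many tests, and some eventually legal trajectory has address 0 at infinitely many probes. For each initial value, a deterministic Muller automaton that stores the register can check this. So $L'_n$ is $\omega$-regular.

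**Example 1.** Let $D=\{0,1\}^{3n}$. Using rotations and flips, choose a word $\mathit{add}(a,v)$ that adds $(a,v)$ to the register bitwise modulo 2. For a partial function $f$ from addresses to $D$, put
$$\mathit{table}(f)=\Big(\prod_{b\in\operatorname{dom}f}\mathit{add}(b,f(b))\ \mathsf{probe}\ \mathit{add}(b,f(b))\Big)\ \mathsf{nop},\qquad \mathit{query}(a)=\mathit{add}(a,0)\ \mathsf{test}.$$
In $\mathit{table}(f)\,\mathit{query}(a)$, the expected address at the probe for $b$ is $a\oplus b$. The word therefore contains a hit if and only if $a\in\operatorname{dom}f$. The trajectory that starts in $(a,v)$ is legal throughout if and only if $f(a)$ is undefined or equal to $v$. It ends in $(v',0^nv'')$.

As in classical succinctness arguments for alternation [5], our automaton stores only one bit of the register at a time. A *literal* $\langle j,b\rangle$ states that bit $j$ has value $b$. A set of literals is read as their disjunction. The set $\mathit{NZ}=\{\langle1,1\rangle,\dots,\langle n,1\rangle\}$ thus says that the address is not 0.

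For each literal $\ell$ and instruction $e$, we fix a family $\mathit{Next}(\ell,e)$ of such sets so that, for all $x$,
$$\ell\text{ is true of }x\iff\text{every set in }\mathit{Next}(\ell,e)\text{ contains a literal true of }e(x).\tag{1}$$
For $e=\mathsf{exch}$ and $\ell=\langle n+1,b\rangle$, the family consists of
$$\{\langle n+1,1-b\rangle\}\cup\{\langle j,1\rangle\mid j\ge n+2\}\qquad\text{and}\qquad\{\langle n+1,b\rangle,\langle j,0\rangle\}\quad(n+2\le j\le4n).$$
In all other cases, $e$ at most moves or negates the bit in question, and the family consists of one singleton. If $e\ne\mathsf{test}$, address literals are mapped to address literals.

**Definition 3.** The *controls* are the $8n$ literals, the $2n$ *audits* $[j,b]$ with $j\le n$ and $b\in\{0,1\}$, and $\mathsf{score}$, $\mathsf{guard}$, and $\mathsf{fail}$. The final controls are $\mathsf{score}$, $\mathsf{guard}$, and the audits. For every control $p$ and instruction $e$, we list the available *clauses*, which are sets of controls.

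If $p$ is $\mathsf{score}$ or a literal, they are:

- *declare:* $\{\mathsf{guard}\}$;
- *ask:* $\{\langle j,0\rangle,\langle j,1\rangle\}$ for $j\le n$;
- *demand:* $\{\langle n+j,0\rangle\}$ for $j\le n$ if $e=\mathsf{test}$, and $\{\langle j,0\rangle\}\cup\mathit{NZ}$ for $j>n$ if $e=\mathsf{probe}$;
- *follow:* the sets in $\mathit{Next}(p,e)$ if $p$ is a literal;
- *refute:* $\mathit{NZ}$ if $e=\mathsf{probe}$ and $p=\langle j,1\rangle$ with $j>n$, and $\{\mathsf{score}\}$ if $e=\mathsf{test}$ and $p=\langle j,1\rangle$ with $j\le n$.

For the remaining controls, they are:

- for $\mathsf{guard}$, the clauses $\{\mathsf{guard},[j,1]\}$ for $j\le n$ if $e=\mathsf{probe}$, and $\{\mathsf{guard}\}$ otherwise;
- for $[j,b]$ and $e\ne\mathsf{test}$, the clause $\{[j',b']\}$, where $\mathit{Next}(\langle j,b\rangle,e)=\{\{\langle j',b'\rangle\}\}$;
- for $[j,b]$ and $e=\mathsf{test}$, the clause $\{\mathsf{guard}\}$ if $b=0$ and $\{\mathsf{fail}\}$ if $b=1$;
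- for $\mathsf{fail}$, the clause $\{\mathsf{fail}\}$.

The nondeterministic states of $\mathcal A'_n$ are the pairs $(p,u)$ of a control and a binary word of length at most 2. Its universal states are the clauses listed above. From $(p,\varepsilon)$, the automaton stores two bits. On the third, it moves to any clause available for $p$ and the instruction just read. On the fourth, it moves from this clause to any $(p',\varepsilon)$ with $p'$ in the clause. The initial state is $(\mathsf{score},\varepsilon)$, and the final states are the $(p,\varepsilon)$ with $p$ final.

In step $k$, then, the acceptance player picks a clause and the rejection player picks the next control from it. A literal she picks is her assertion about $x_{k+1}$, and he scores by refuting her assertions. Alternatively, he can declare that there will be no more hits. He must then name a non-zero bit of the expected address at each probe, which she may audit.

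There are $10n+3$ controls. Besides singletons, there are $n$ ask clauses, $3n$ demand clauses, at most $6n$ follow clauses, $n$ guard clauses, and $\mathit{NZ}$. So $\mathcal A'_n$ has at most $7(10n+3)+(21n+4)=91n+25$ states.

## 4 Correctness of the Constructions

We prove correctness by giving one strategy for each player.

**Lemma 1.** *Let $L$ be $\omega$-regular, and let $\mathcal A$ be an alternating Büchi automaton with the following properties.*

- **(R)** *The rejection player has a strategy that depends only on the run so far and the letters up to the current one, and that makes the run rejecting on every word outside $L$.*
- **(A)** *For every Markov chain $\mathcal M$, the acceptance player has a strategy in $\mathcal M\times\mathcal A$ that wins with probability at least $\mathsf{PSem}(\mathcal M,L)$ against every opposing strategy.*

*Then $\mathcal A$ recognises $L$ and is GFM.*

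*Proof.* Let $\mathcal M$ be an MDP. Any strategy of the acceptance player, together with the strategy from (R), induces a strategy for $\mathcal M$, and he wins only if the word produced is in $L$. The value of the product is thus at most $\mathsf{PSem}(\mathcal M,L)$. Conversely, he can control $\mathcal M$ with an optimal pure finite-memory strategy and apply (A) to the resulting Markov chain. So the value equals $\mathsf{PSem}(\mathcal M,L)$.

Property (R) gives $\mathcal L(\mathcal A)\subseteq L$. Applying (A) to a chain that produces a single ultimately periodic word of $L$ shows that the rejection player cannot win on this word. By determinacy, the word is accepted. The $\omega$-regular language $L\setminus\mathcal L(\mathcal A)$ therefore contains no ultimately periodic word, so it is empty. ∎

**Lemma 2.** *$\mathcal A_n$ satisfies (R) and (A) for $L_n$.*

*Proof.* For (R), we use an appearance record, as in [7]. Order the tokens by the time of their last grant. Tokens that have never been granted are the oldest, and ties are broken by name. The rejection player moves to $\mathsf{new}$ exactly when a token is requested and either she is in $\mathsf{free}$ or this token is strictly older than the one she follows.

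Consider a word outside $L_n$ and a run that leaves $\mathsf{wait}$. Eventually, the tokens that are granted finitely often receive no more grants and are older than all others, in a fixed order. One of them is requested infinitely often. After its next request, she follows a token that is never granted again. From then on, she only switches to strictly older tokens. So the run is rejecting.

For (A), extend the Markov chain by the current arrangement of the tokens. The acceptance player leaves $\mathsf{wait}$ once this extended chain is in a BSCC. Almost surely, every token that is requested afterwards is requested infinitely often. If the word is also in $L_n$, each such token is granted infinitely often. The rejection player then cannot follow one token forever, and the run is accepting. ∎

**Lemma 3.** *$\mathcal A'_n$ satisfies (R) for $L'_n$.*

*Proof.* The rejection player orders the trajectories cyclically by their initial values and keeps one as her candidate. Whenever the candidate is illegal, she moves on to the next one. Let $x$ be her candidate in step $k$. From a clause of literals, she picks one that is true of $x_{k+1}$, if there is one. From $\{\mathsf{guard},[j,1]\}$, she picks the audit if and only if $x_k$ has address 0.

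Consider a bad word. Since some trajectory is eventually legal, there is a step $k_0$ from which the candidate $x$ is fixed and legal.

Suppose first that the acceptance player never declares. Let $k\ge k_0$, and let the control be $\mathsf{score}$ or a literal true of $x_k$. Then every clause he can pick contains a literal true of $x_{k+1}$:

- For ask clauses this is trivial.
- For demand clauses it follows from legality, and for follow clauses from (1).
- If he can refute with $\mathit{NZ}$, the data is non-zero at a probe, so the address is non-zero by legality.
- The clause $\{\mathsf{score}\}$ is unavailable, because the address is 0 at every test.

Hence $\mathsf{score}$ is visited at most once from step $k_0$ on, and the run is rejecting.

Suppose now that he declares and that $\mathsf{fail}$ is never reached. There are infinitely many tests, so the control is $\mathsf{guard}$ at some step after $k_0$. For $k\ge k_0$, the address of $x_k$ is $\alpha_k$. She therefore stays in $\mathsf{guard}$ until the next hit, and then starts an audit that is false of the expected address. It remains false up to the next test, where it has the form $[j,1]$ and leads to $\mathsf{fail}$. This is a contradiction. ∎

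The next proof uses the observation, familiar from [14], that an attempt which costs nothing when it fails only needs a positive chance of success.

**Lemma 4.** *$\mathcal A'_n$ satisfies (A) for $L'_n$.*

*Proof.* Grouping the states visited by the given chain into blocks of four yields a finite Markov chain $X_0,X_1,\dots$ labelled by instructions. In step $k$, the acceptance player knows $X_0,\dots,X_{k-1}$ and $w_k$, while the rejection player knows at most $X_0,\dots,X_k$. He picks ask clauses until he has seen a state of a BSCC $C$. It suffices to show that, after entering $C$, either he can win almost surely or the word is almost surely bad.

If $C$ contains no test, he declares and wins, as $\mathsf{fail}$ cannot be reached. Otherwise, all expected addresses are almost surely defined. For $s\in C$, let $\mathit{Addr}(s)$ be the set of values that $\alpha_{k+1}$ takes with positive probability given $X_k=s$.

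A *conflict* is a pair of steps $k<l$ such that $l$ is a hit and the trajectory with $x_l=0$ is illegal at step $k$. A finite path *contains* a hit or a conflict if it includes the steps involved and the first test after the hit. At least one of the following cases applies.

*Case 1: some $\mathit{Addr}(s)$ has at least two elements, or some path of $C$ contains a conflict.* He picks uniformly at random among the available clauses other than $\{\mathsf{guard}\}$. We describe a way of reaching $\mathsf{score}$ that has positive probability.

It is enough to reach an address literal that is false of the expected address. Follow clauses then keep it false up to the next test. There it has the form $\langle j,1\rangle$, and he can pick $\{\mathsf{score}\}$.

Suppose that two elements of $\mathit{Addr}(s)$ differ in bit $j$. In a step $k$ with $X_k=s$, he may ask for bit $j$. Whichever literal she picks, it is false of $\alpha_{k+1}$ with positive probability.

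Suppose instead that the chain follows a path that contains a conflict $k<l$, and let $x$ be the trajectory with $x_l=0$. As $x$ is illegal at step $k$, some demand clause has only literals that are false of $x_{k+1}$. By (1), he can continue with follow clauses all of whose literals are false of the next value of $x$. At step $l$, the control is then false of $x_l=0$, so it is some $\langle j,1\rangle$. He picks the follow clause if $j\le n$, and $\mathit{NZ}$ otherwise. The next control is an address literal that is false of $\alpha_{l+1}=0$.

These scenarios use at most two fixed finite paths of $C$, which can be reached from anywhere in $C$ within $|C|$ steps. He makes each required choice with probability at least $1/(21n+4)$. Hence there are $d$ and $\varepsilon>0$ such that, after any history and against any opposing strategy, $\mathsf{score}$ is visited within $d$ steps with probability at least $\varepsilon$. He therefore wins almost surely.

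*Case 2: all $\mathit{Addr}(s)$ are singletons, and no path of $C$ contains a hit.* He declares. At a probe in a later step $k$, he knows $\alpha_k$ from $X_{k-1}$, and $\alpha_k\ne0$. If the control is $\mathsf{guard}$, he names a bit of $\alpha_k$ that is 1. Every audit is then true of the expected address, so $\mathsf{fail}$ is never reached.

*Case 3: some path of $C$ contains a hit, and none contains a conflict.* Almost surely there are infinitely many hits. Let $C$ be entered at step $k_0$. For each hit $l>k_0$, the trajectory with $x_l=0$ is legal at all steps $k_0\le k<l$. As there are finitely many trajectories, one of them arises from infinitely many hits, and is therefore legal at all steps $k\ge k_0$. The word is almost surely bad. ∎

**Corollary 1.** *The automata $\mathcal A_n$ and $\mathcal A'_n$ are GFM and recognise $L_n$ and $L'_n$, respectively.* ∎

### 4.1 Succinctness over Nondeterministic Automata

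Intuitively, a nondeterministic automaton for $L_n$ must tell apart three kinds of tokens: those that need no grants, those that have recently had one, and those still waiting. We make this precise with ranks, in the spirit of [10].

**Lemma 5.** *A nondeterministic Muller automaton for $L_n$ has at least $\binom ns(2^s-2)$ states for each $1\le s\le n$. An NBA for $L_n$ has at least $\sum_{s=1}^n\binom ns(2^s-2)$ states.*

*Proof.* Let the automaton have $K$ states, fix $s$, and put $S_0=\{1,\dots,s\}$. We say that a finite word requests or grants position $x$ if it requests or grants the token that starts on $x$. Surrounding $r$ or $g$ by suitable powers of $c$ gives words $r_x$ and $g_x$ that act as the identity and request, respectively grant, exactly $x$.

Let $\theta_0,\dots,\theta_{n!}$ run through all permutations of the positions, with $\theta_0=\theta_{n!}=\mathrm{id}$. Let the *block* $b_j$ consist of the words $r_x$ for $x\in\theta_{j-1}(S_0)$, followed by a word over $\{c,t\}$ that acts as $\theta_j\theta_{j-1}^{-1}$. Put $z=b_1\cdots b_{n!}$ and
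$$w=(z^Kg_1\,z^Kg_2\cdots z^Kg_s)^\omega .$$
The tokens in $S_0$ are requested in every block and granted infinitely often. The others are never requested or granted. So $w$ has an accepting run $\rho$. Let $H$ be the set of transitions it takes infinitely often, and let $\pi_\tau$ be the permutation effected by the first $\tau$ letters of $w$.

In each factor $z^K$, select a loop of $\rho$ that consists of one or more complete copies of $z$. A *checkpoint* is a block boundary in a selected loop, including its two ends. After discarding finitely many loops, we may assume that $\rho$ uses only $H$ from the first checkpoint on. We may also assume that every pair $(\rho(\tau),\pi_\tau)$ that occurs at a checkpoint occurs at infinitely many.

*The state at a checkpoint $\tau$ determines $\pi_\tau(S_0)$.* Suppose that $\rho(\tau)=\rho(\tau')=p$ and $x\in\pi_{\tau'}(S_0)\setminus\pi_\tau(S_0)$. Traversing the selected loop cyclically from $\tau'$ gives a *request loop* at $p$: it uses only $H$, acts as the identity, grants nothing, and requests all of $\pi_{\tau'}(S_0)$. Insert it at every checkpoint with the pair $(p,\pi_\tau)$. The run remains accepting, but the token $\pi_\tau^{-1}(x)$ is now requested infinitely often and never granted. This is a contradiction.

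We may thus write $S(p)$ for this set. In an NBA, inserting any loops preserves acceptance. The same argument then shows that the checkpoint states for different values of $s$ are disjoint. It remains to find $\binom ns(2^s-2)$ checkpoint states for our fixed $s$.

*Ranks.* Form a graph with vertices $(p,x)$, where $p$ is a checkpoint state and $x\in S(p)$. For consecutive checkpoints $\tau<\tau'$, and each token $y\in S_0$ not granted between them, draw an edge
$$(\rho(\tau),\pi_\tau(y))\longrightarrow(\rho(\tau'),\pi_{\tau'}(y))$$
labelled by the segment of $\rho$ between them.

No strongly connected component has internal edges whose labels together use all of $H$. Otherwise, take a closed walk through these edges from some $(p,x)$, and prefix the request loop at $p$. The resulting loop of the automaton uses exactly $H$. Its label fixes $x$, requests $x$, and does not grant $x$. Reaching $p$ and repeating this loop would accept a word outside $L_n$.

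Give the components distinct numbers, called *ranks*, that do not increase along edges. At a checkpoint $\tau$, each token in $S_0$ has the rank of its vertex. Let $\mu_1(\tau)\ge\dots\ge\mu_s(\tau)$ be these ranks in sorted order. We say that there is a *gap at $k$* if $\mu_k(\tau)>\mu_{k+1}(\tau)$.

*For every $1\le k<s$, some checkpoint has a gap at $k$.* Between consecutive checkpoints $\tau<\tau'$, at most one token is granted, so $\mu_{k+1}(\tau')\le\mu_k(\tau)$. If there is never a gap at $k$, then $\mu_k=\mu_{k+1}$ is non-increasing, and hence eventually equal to a constant $h$.

Consider consecutive checkpoints $\tau<\tau'$ after that time. At least $k+1$ tokens have rank at least $h$ at $\tau'$. At least $k$ of them were not granted in between, and so had rank at least $h$ at $\tau$. At most $k-1$ tokens had a rank above $h$ at $\tau$. Some token that was not granted thus has rank exactly $h$ at both checkpoints. Every sufficiently late segment of $\rho$ therefore labels an internal edge of the component of rank $h$. These segments use all of $H$, which we have excluded.

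*Counting.* A checkpoint state $p$ determines a *profile*: the partial function that maps $x\in S(p)$ to the rank of $(p,x)$. Along a selected loop, each token of $S_0$ follows a closed walk in the graph and thus keeps its rank, while $\pi_\tau$ runs through all permutations. So every rearrangement of a profile is again a profile.

Consider a sorted rank vector whose set $J$ of gaps is non-empty, and let $k\in J$. A multiset with $d$ distinct values has at least $2^{d-1}$ arrangements. By first choosing the places of the $k$ largest entries and then arranging the two parts, we obtain at least $\binom sk2^{|J|-1}\ge|J|\binom sk$ arrangements of the vector. As this holds for each $k\in J$, the vector accounts for at least $\binom ns\sum_{k\in J}\binom sk$ profiles. Different sorted vectors give different profiles, and every $k$ is a gap of one of them. The number of profiles is therefore at least $\binom ns\sum_{k=1}^{s-1}\binom sk=\binom ns(2^s-2)$. ∎

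The sum in Lemma 5 equals $3^n-2^{n+1}+1$. By Stirling's formula, its term for $s=\lceil2n/3\rceil$ is $\Omega(3^n/\sqrt n)$. With Corollary 1 and (T1), we obtain the first theorem.

**Theorem 1.** *For every $n\ge2$, there is an alternating GFM Büchi automaton with $n+3$ states over four letters such that*

- *every equivalent NBA has at least $3^n-2^{n+1}+1$ states, and*
- *every equivalent nondeterministic Muller automaton, and in particular every Rabin automaton, has $\Omega(3^n/\sqrt n)$ states.*

*The worst-case cost of translating alternating GFM Büchi automata with $N$ states to NBAs is $\Theta(3^N)$ states.* ∎

### 4.2 Succinctness over Nondeterministic GFM Automata

We now confront a small nondeterministic GFM automaton for $L'_n$ with a Markov chain that never produces a hit. The automaton has to read a table before it knows the query, which allows us to introduce hits without its noticing. It also cannot keep track of a permutation of the data, which allows us to keep a trajectory legal.

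**Lemma 6.** *Every nondeterministic GFM Muller automaton for $L'_n$ has at least $2^{2^{n-4}}$ states.*

*Proof.* Put $m=2^n$ and $\sigma=m^2/4$. Recall that $D=\{0,1\}^{3n}$ has $m^3$ elements. It is partitioned into the $m$ sets $D_a=\{v\in D\mid v'=a\}$, each of size $m^2$. Suppose that $\mathcal B$ is a nondeterministic GFM Muller automaton for $L'_n$ with $K<2^{m/16}$ states. We encode all instructions with fourth bit 0, and only cut runs between instructions.

*The Markov chain.* A *data word* is a word over the data rotation, the data flip, and $\mathsf{exch}$. Data words leave the address unchanged, and every trajectory is legal on them. They realise every permutation of $D$: conjugating $\mathsf{exch}$ by rotations and flips gives the transposition along any edge of the hypercube $D$, which is connected. Choose a data word $z_0$ that acts as the identity and whose prefixes realise all permutations of $D$. Put $z=z_0^K$.

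Let $\nu$ be the distribution on partial functions $f$ under which the values $f(a)$ are independent, each being undefined with probability $1/2$ and otherwise uniform in $D$. The chain $\mathcal M$ repeats the following *round*.

1. It emits $z$.
2. It draws $f$ from $\nu$, conditioned on $f$ not being total, and emits $\mathit{table}(f)$.
3. Only after the last bit of the table, it draws $a\notin\operatorname{dom}f$ uniformly and emits $\mathit{query}(a)$.

By Example 1, no hit ever occurs. All words of $\mathcal M$ are thus in $L'_n$, and the MDP $\mathcal M\times\mathcal B$ has value 1. It therefore has a reachable end-component $E$ such that the set $H$ of transitions of $\mathcal B$ used in $E$ is accepting. After any state-action pair of $E$, every finite continuation in $\mathcal M$ can be followed within $E$.

*Replacing tables.* Fix a state-action pair of $E$ that reads the last bit of $z$, and let $p$ be the state of $\mathcal B$ that it selects. For each non-total $f$, fix a continuation in $E$ along $\mathit{table}(f)$. It takes $\mathcal B$ from $p$ to some state $q_f$.

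The non-total functions have $\nu$-measure $1-2^{-m}\ge3/4$. Since $m\geq 2$, we have $K<2^{m/16}\le(4/3)^{m-1}$. Hence there is a set $F$ of non-total functions with a common $q_f$ and
$$\nu(F)\ge\frac3{4K}>\Big(\frac34\Big)^m .$$
The set $F$ is contained in the product of its $m$ coordinate projections. So, for some address $a^*$, the projection has measure greater than $3/4$. It follows that some $f^*\in F$ is undefined at $a^*$, and that
$$V=\{f(a^*)\mid f\in F,\ a^*\in\operatorname{dom}f\}$$
contains more than half of $D$. Choose an address $b^*$ with $|V\cap D_{b^*}|>m^2/2=2\sigma$.

Take the fixed state-action pair and its continuation along $\mathit{table}(f^*)$, and extend this path within $E$ along
$$\mathit{query}(a^*)\ z\ \mathit{table}(\emptyset)\ \mathit{query}(b^*).$$
Call the result the *special segment*. As $E$ is reachable and strongly connected, there is an infinite path from the initial position that eventually stays in $E$, and alternates there between the special segment and a walk through all pairs of $E$. Let $\rho$ be the corresponding run of $\mathcal B$.

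Number the rounds that lie entirely in this final part by $i=0,1,\dots$, and let $a_i$ be the address queried in round $i$. A round is *special* if its table is the first table of one of the designated special segments. For a special round $i$, we have $a_i=a^*$ and $a_{i+1}=b^*$. Its table can be replaced by $\mathit{table}(f)$ for any $f\in F$, using only transitions from $H$ and leaving the rest of $\rho$ intact.

*Inserting loops.* In every round, the run on $z=z_0^K$ contains a loop that consists of complete copies of $z_0$. Each permutation of $D$ is realised by a prefix of this loop. At least a fraction $1/K$ of the permutations are thus realised by prefixes that end in one common state. Complete these prefixes by the same remainder of the loop, and insert any one of the resulting loops at the start of the original one. This uses only $H$. As $z_0$ acts as the identity, it lets us change the effect of $z$ to any member of a set $\Pi_i$ of at least $|D|!/K$ permutations.

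For $R,T\subseteq D$ of size $\sigma$, the fraction of all permutations $\pi$ with $\pi(R)\cap T=\emptyset$ is
$$\prod_{j=0}^{\sigma-1}\Big(1-\frac{\sigma}{m^3-j}\Big)\le e^{-\sigma^2/m^3}=e^{-m/16}<\frac1K .$$
Some member of $\Pi_i$ therefore maps an element of $R$ into $T$. Consequently,
$$|R|\ge\sigma\quad\Longrightarrow\quad\Big|D\setminus\bigcup_{\pi\in\Pi_i}\pi(R)\Big|<\sigma.\tag{2}$$

*Building a bad word.* Put $T_i=V\cap D_{a_{i+1}}$ if round $i$ is special, and $T_i=D_{a_{i+1}}$ otherwise. In both cases $|T_i|>2\sigma$. Define $R_0=D$ and
$$R_{i+1}=\{0^nv''\mid v\in T_i\text{ and }v\in\pi(R_i)\text{ for some }\pi\in\Pi_i\}.$$
The map $v\mapsto0^nv''$ is injective on $D_{a_{i+1}}$. By (2) and induction, $|R_i|\ge\sigma$ for all $i$. Kőnig's lemma now gives infinite sequences $y_i\in R_i$ and $\pi_i\in\Pi_i$ such that $v_i=\pi_i(y_i)$ lies in $T_i$ and $y_{i+1}=0^nv_i''$.

In every round $i$, insert the loop that realises $\pi_i$. In every special round, also replace the table by that of some $f\in F$ with $f(a^*)=v_i$. By Example 1, the trajectory that enters round $i$ with $(a_i,y_i)$ is legal throughout the round, and leaves it with $(v_i',0^nv_i'')=(a_{i+1},y_{i+1})$. The modified word thus has a trajectory that is legal from round 0 on. Every special round now contains a hit, so the word is bad.

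The modified run eventually uses only transitions from $H$. It still takes each of them infinitely often, because nothing was removed from the walks through $E$. So $\mathcal B$ accepts a bad word, a contradiction. ∎

Conversely, (T1)–(T3) turn any alternating Büchi automaton with $N$ states into a deterministic Rabin automaton, and into a GFM NBA, with $2^{O(N3^N)}$ states. With Corollary 1, this proves the main result.

**Theorem 2.** *For every $n\ge1$, there is an alternating GFM Büchi automaton with at most $91n+25$ states over two letters such that every equivalent nondeterministic GFM Muller automaton has at least $2^{2^{n-4}}$ states.*

*The worst-case cost of translating alternating GFM Büchi automata with $N$ states to nondeterministic GFM Büchi, Rabin, or Muller automata, or to deterministic Rabin or Muller automata, is $2^{2^{\Theta(N)}}$ states.* ∎

### 4.3 Comparison with Good-for-Games Automata

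An alternating automaton is GFG if it satisfies (R) for its own language, together with the dual property for the acceptance player [4]. Boker, Kuperberg, Lehtinen, and Skrzypczak [2] show that an alternating GFG parity automaton of size $M$ has an equivalent deterministic parity automaton with $2^{M^{O(1)}}$ states. For $L'_n$, Lemma 6 then gives $M^{O(1)}\ge2^{n-4}$.

**Corollary 2.** *Every alternating GFG parity automaton for $L'_n$ has size $2^{\Omega(n)}$.* ∎

By Lemma 3, $\mathcal A'_n$ satisfies the rejection player's half of the GFG property, called $\forall$-GFG in [2]. Singly exponential determinisation therefore fails when only this half is assumed, even for Büchi automata that are also GFM.

## 5 Discussion

The exponential saving found in [7] is one of two that alternation offers for MDPs. With respect to NBAs and to deterministic automata, alternating GFM Büchi automata attain the same worst-case bounds as unrestricted alternating Büchi automata, namely $\Theta(3^N)$ and $2^{2^{\Theta(N)}}$. In particular, the breakpoint construction does not preserve the GFM property, and no singly exponential construction does. For the objective $L'_n$, the product of an MDP with $\mathcal A'_n$ is a Büchi game with $O(n)$ positions per MDP state, while the product with any nondeterministic GFM automaton has doubly exponentially many.

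Two finer questions remain open. We have not determined the constant in the top exponent of Theorem 2. For Rabin and Muller automata, a factor of order $\sqrt N$ separates the lower bound of Theorem 1 from the upper bound (T1).

## References

1. C. Baier and J.-P. Katoen. *Principles of Model Checking*. MIT Press, 2008.
2. U. Boker, D. Kuperberg, K. Lehtinen, and M. Skrzypczak. On the succinctness of alternating parity good-for-games automata. FSTTCS 2020. arXiv:2009.14437.
3. U. Boker, O. Kupferman, and A. Rosenberg. Alternation removal in Büchi automata. ICALP 2010.
4. U. Boker and K. Lehtinen. Good for games automata: From nondeterminism to alternation. CONCUR 2019. arXiv:1906.11624.
5. A. K. Chandra, D. C. Kozen, and L. J. Stockmeyer. Alternation. *Journal of the ACM* 28(1), 1981.
6. E. M. Hahn, M. Perez, S. Schewe, F. Somenzi, A. Trivedi, and D. Wojtczak. Good-for-MDPs automata for probabilistic analysis and reinforcement learning. TACAS 2020.
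7. E. M. Hahn, M. Perez, S. Schewe, F. Somenzi, A. Trivedi, and D. Wojtczak. Alternating good-for-MDP automata. arXiv:2205.03243, 2022.
8. T. A. Henzinger and N. Piterman. Solving games without determinization. CSL 2006.
9. D. Kuperberg and M. Skrzypczak. On determinisation of good-for-games automata. ICALP 2015.
10. O. Kupferman and M. Y. Vardi. Weak alternating automata are not that weak. *ACM Transactions on Computational Logic* 2(3), 2001.
11. S. Miyano and T. Hayashi. Alternating finite automata on $\omega$-words. *Theoretical Computer Science* 32, 1984.
12. S. Safra. On the complexity of $\omega$-automata. FOCS 1988.
13. S. Safra and M. Y. Vardi. On $\omega$-automata and temporal logic. STOC 1989.
14. S. Schewe and Q. Tang. On the succinctness of good-for-MDPs automata. arXiv:2307.11483, 2023.
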